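\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bfm}{\mathbf{m}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Asymptotic Formulae for the Successive Ranks of Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dousse and Mertens proved that the rank of partitions obeys Dyson's $\sech^2$ law. The rank is the first of Atkin's successive ranks. We prove an asymptotic formula for the number of partitions of $n$ with $k$-th successive rank $m$ which is uniform in all three variables, assuming only that $n-k^2-k|m|\to\infty$. For $k=o(\sqrt n)$ we obtain a $\sech^{2k}$ law, valid precisely when $km=o(n^{3/4})$, and the joint distribution of the first $k$ ranks.
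\end{abstract}

\section{Introduction and statement of results}

Let $p(n)$ count the partitions $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ of $n$ into positive integers. For instance $p(3)=3$, the partitions being $(3)$, $(2,1)$ and $(1,1,1)$. Ramanujan found that $p(5n+4)$, $p(7n+5)$ and $p(11n+6)$ are divisible by $5$, $7$ and $11$ respectively. Dyson \cite{Dy44} predicted, and Atkin and Swinnerton-Dyer \cite{ASD} confirmed, that the first two of these facts are explained by the \emph{rank} $\lambda_1-\lambda_1'$, where $\lambda'$ is the conjugate partition.

Write $N(m,n)$ for the number of partitions of $n$ of rank $m$, and put $\beta=\beta_n:=\pi/\sqrt{6n}$. Dyson \cite{Dy89} conjectured an asymptotic formula for a companion statistic, the crank, and asked for its range of validity and its error term. The conjecture was proved by Bringmann and Dousse \cite{BD}, and the rank was then treated in \cite{DM}.

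\begin{theorem}[Dousse--Mertens]\label{thm:DM}
For $1\le |m|\le \frac{\sqrt n\log n}{\pi\sqrt6}$ and $n\to\infty$,
\[
N(m,n)=\frac\beta4\sech^2\Big(\frac{\beta m}2\Big)p(n)\Big(1+O\big(\beta^{\frac12}|m|^{\frac13}\big)\Big).
\]
\end{theorem}

After work of Parry and Rhoades \cite{PR}, Zhou \cite{Zh1} showed that this main term is correct exactly when $m=o(n^{3/4})$, and gave a formula valid whenever $n-|m|\to\infty$. Liu and Zhou \cite{LZ} reduced the error in Theorem~\ref{thm:DM} to $O(\beta+m^2\beta^3)$. For complete expansions see \cite{LZ,Zh2}, and for the related log-concavity problem see \cite{Zh2,MSZ}.

The rank is the first member of a family introduced by Atkin \cite{At}. If $\lambda_k\ge k$, the \emph{$k$-th successive rank} of $\lambda$ is $r_k(\lambda):=\lambda_k-\lambda_k'$. (This is different from Garvan's $k$-rank, which is the subject of \cite{PR,Zh1,LZ,Zh2}.) Let $N^{(k)}(m,n)$ be the number of partitions of $n$ with $\lambda_k\ge k$ and $r_k=m$, so that $N^{(1)}(m,n)=N(m,n)$. For $\bfm=(m_1,\dots,m_k)\in\Z^k$, let $N(\bfm,n)$ be the number of those with $(r_1,\dots,r_k)=\bfm$.

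Richmond \cite{Ri}, extending \cite{ER}, studied the limiting distribution of $r_k$ for $k$ up to about $n^{1/10}$. Pittel \cite{Pi} proved a joint local limit theorem for the $n^{1/4-\varepsilon}$ longest rows and columns. These results concern the typical values of the ranks. Also, a typical partition of $n$ has far more ranks than they cover, namely about $\beta^{-1}\log2$, the side of its Durfee square \cite{CCS}.

Our first theorem answers Dyson's questions for the successive ranks. Put
\[
b_k:=\frac{k}{2\cdot4^k}\binom{2k}{k},\qquad\text{so that } b_1=\frac14 .
\]

\begin{theorem}\label{thm:sech}
There is an absolute constant $\kappa_0>0$ such that the following hold, with absolute implied constants.
\begin{enumerate}
\item[(i)] For $k\beta\le\kappa_0$ and all $m\in\Z$,
\[
N^{(k)}(m,n)=b_k\beta\sech^{2k}\Big(\frac{\beta m}2\Big)p(n)\Big(1+O\big(k\beta+k^2m^2\beta^3\big)\Big).
\]
\item[(ii)] If $k=o(\sqrt n)$, then $N^{(k)}(m,n)$ is asymptotic to this main term if and only if $km=o(n^{3/4})$. If $k\beta$ tends to a limit in $(0,\log2)$, the asymptotic equality fails even for $m=0$.
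\item[(iii)] For $k\beta\le\kappa_0$ and all $\bfm\in\Z^k$,
\[
N(\bfm,n)=w(\bfm)p(n)\Big(1+O\big(k\beta+(k^2m_k^2+S^2)\beta^3\big)\Big),
\]
where $d_j:=m_j-m_{j+1}$, $S:=\sum_{j<k}j\big(|d_j|-\frac1{\sinh j\beta}\big)$ and
\[
w(\bfm):=b_k\beta\sech^{2k}\Big(\frac{\beta m_k}2\Big)\prod_{j<k}\tanh\Big(\frac{j\beta}2\Big)e^{-j\beta|d_j|}.
\]
Moreover $\sum_{\bfm\in\Z^k}|N(\bfm,n)/p(n)-w(\bfm)|\ll k/\sqrt n$.
\end{enumerate}
\end{theorem}

The case $k=1$ of (i) and (ii) contains Theorem~\ref{thm:DM}, Zhou's range and the error term of Liu and Zhou.

Our main theorem removes the restrictions on $k$ and $m$. By conjugation we may take $m\ge0$. The smallest partition with $r_k=m$ has size $k^2+km$, and we put
\[
\nu:=n-k^2-km .
\]
As in Szekeres' formula for partitions with a bounded number of parts \cite{Sz}, the answer involves an implicitly defined saddle point. Let
\begin{equation}\label{eq:f}
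f(s,v):=ns+\frac{\pi^2+(v-ms)^2}{6s}-\int_0^k\log\frac{\cosh v+\cosh ts}{1+\cosh ts}\,dt .
\end{equation}
To a point $(s_0,v_0)$ we attach $\kappa:=ks_0$ and, with $\sigma(x):=\frac14\sech^2\frac x2$,
\begin{gather*}
A:=\frac{\pi^2}3+\int_{-\kappa}^{\kappa}x^2\sigma(x)\,dx-\int_{v_0-\kappa}^{v_0+\kappa}x^2\sigma(x)\,dx,\qquad
B:=\int_{v_0-\kappa}^{v_0+\kappa}x\sigma(x)\,dx,\\
C:=\frac13-\int_{v_0-\kappa}^{v_0+\kappa}\sigma(x)\,dx,\qquad \Delta:=AC-B^2,\qquad
K:=\frac{b_k}{\pi k}\sqrt{\frac\kappa6\tanh\frac\kappa2}\;e^{f(s_0,v_0)}.
\end{gather*}
We also need the constant $\gamma:=\frac1{162}\big(1-\frac{12\log^22}{\pi^2}\big)>0$ and a form of Pearcey's integral,
\[
\calP(a_2,a_3,a_4):=\frac1{i\sqrt{2\pi}}\int_{\infty e^{-\pi i/3}}^{\infty e^{\pi i/3}}\exp\Big(\frac{a_2}2z^2+a_3z^3+a_4z^4\Big)dz,
\]
taken along the two rays $\arg z=\pm\frac\pi3$.

\begin{theorem}\label{thm:main}
Let $(s_0,v_0)$ be any point at which $f$ attains its minimum on $s>0$, $v\ge0$. As $\nu\to\infty$ we have $\Delta\ge0$ and, uniformly in all $k\ge1$ and $m\ge0$,
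\begin{equation}\label{eq:main1}
N^{(k)}(m,n)=Ks_0^2\,\calP\Big(\Delta,\;4\gamma A^{\frac32}s_0^{\frac12}\tanh v_0,\;\gamma A^2s_0\Big)\Big(1+O\big(\nu^{-\frac14}\big)\Big).
\end{equation}
If $|k\beta-\log2|+m\beta\ge\varepsilon$ for a fixed $\varepsilon>0$, then
\begin{equation}\label{eq:main2}
N^{(k)}(m,n)=\frac{Ks_0^2}{\sqrt\Delta}\Big(1+O_\varepsilon\big(\nu^{-\frac12}\big)\Big).
\end{equation}
\end{theorem}

For small $k$ the saddle point can be eliminated.

\begin{corollary}\label{cor}
As $\nu\to\infty$, uniformly for $k\le\nu^{1/4}$ and all $m\ge0$,
\[
N^{(k)}(m,n)=\frac{4^kb_k\,\beta_\nu\,p(\nu)}{(1+e^{-m\beta_\nu})^{2k}}\Big(1+O\big(k^2\nu^{-\frac12}\big)\Big).
\]
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} covers the whole range: by \eqref{eq:gf1} below, $N^{(k)}(m,n)$ is bounded when $\nu$ is bounded above. The Pearcey integral matters only near the corner of the typical Durfee square. We shall see that \eqref{eq:main2} holds with error $o(1)$ as soon as $n^{-1/4}|k-\beta^{-1}\log2|+n^{-1/8}m\to\infty$. We do not treat the joint distribution for $k\beta>\kappa_0$.
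\end{remark}

\begin{remark}
For $k=1$, Corollary~\ref{cor} is a version of \cite[Corollary 1.4]{Zh1} without the extra error term $\min(e^{-\beta m},(m^{1/3}+1)n^{-1/4})$. The order $\nu^{-1/2}$ cannot be lowered, since for $m\ge n/2$
\[
N(m,n)=p(\nu)-p(\nu-1)=\beta_\nu p(\nu)\Big(1-\Big(\frac12+\frac6{\pi^2}\Big)\beta_\nu+O(\beta_\nu^2)\Big).
\]
The case $k=1$ is otherwise well covered by \cite{Zh1,LZ,Zh2}, and the main novelty here is the uniformity in $k$.
\end{remark}

Section~\ref{sec:prelim} collects facts about generating functions, the integral $\calP$ and the saddle point. In Section~\ref{sec:trans} we turn the generating function into a Gaussian integral, which takes over the role played by mock modularity in \cite{DM}. Section~\ref{sec:asym} contains the estimates near $q=1$ and away from it. In Section~\ref{sec:circle} we prove the theorems by Wright's form of the circle method \cite{Wr}, as in \cite{BD,DM}.

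\section{Preliminaries}\label{sec:prelim}

From now on $m\ge0$. Implied constants are absolute unless a dependence is stated, and the same goes for the constant $c>0$, which may change from line to line. We write $(a)_j=\prod_{l=0}^{j-1}(1-aq^l)$. We use the Hardy--Ramanujan formula and the transformation law of the eta function (see \cite[Chapter 5]{An}) in the forms
\begin{equation}\label{eq:HR}
p(n)=\frac{\sqrt3\,\beta^2}{2\pi^2}e^{\frac{\pi^2}{3\beta}}(1+O(\beta)),\qquad
\frac1{(q)_\infty}=\sqrt{\frac s{2\pi}}\,e^{\frac{\pi^2}{6s}}(1+O(|s|)),
\end{equation}
where $q=e^{-s}$, $|s|\le2$ and $|\arg s|\le\frac\pi4$.

\subsection{Generating functions}

Let $R_{k,m}(q):=\sum_nN^{(k)}(m,n)q^n$. The next lemma is classical in substance. The dissection is of the kind used for rank vectors by Gupta \cite{Gu}, and the series transformation goes back to Fine \cite{Fi}.

\begin{lemma}\label{lem:gf}
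We have
\begin{align}
R_{k,m}(q)&=\frac{q^{k^2+km}}{(q)_{k-1}^2}\sum_{\ell\ge0}G_\ell(q),\qquad G_\ell(q):=q^{2k\ell}\frac{(q^{\ell+m+1})_\ell}{(q)_\ell},\label{eq:gf1}\\
R_{k,m}(q)&=\frac{q^{k^2+km}(q)_{2k-1}}{(q)_{k-1}^2(q)_\infty}\sum_{j\ge0}(-1)^jq^{\frac{j(3j+1)}2+(2k+m)j}\frac{(q^{2k})_j}{(q)_j}.\label{eq:gf2}
\end{align}
Each $G_\ell$ is a polynomial with non-negative coefficients. If $m_k=m$ and $q=e^{-s}$, then
\begin{equation}\label{eq:gf3}
\sum_nN(\bfm,n)q^n=R_{k,m}(q)D(s),\qquad D(s):=\prod_{j<k}\tanh\Big(\frac{js}2\Big)e^{-js|d_j|}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\lambda_k'=k+\ell$ and $\lambda_k=k+\ell+m$. Remove from the diagram the rectangle with $k$ rows of length $\lambda_k$, and the rectangle below it with $\ell$ rows of length $k$. This removes $k^2+km+2k\ell$ cells. Three independent partitions remain: one with at most $k-1$ rows, one with at most $k-1$ columns, and one inside an $\ell\times(\ell+m)$ box. This gives \eqref{eq:gf1} and the positivity.

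The first two of these partitions are described by the arbitrary non-negative integers $x_j=\lambda_j-\lambda_{j+1}$ and $y_j=\lambda'_j-\lambda'_{j+1}$ for $j<k$, with weights $q^{j(x_j+y_j)}$. Prescribing $r_j-r_{j+1}=x_j-y_j=d_j$ replaces the factor $(1-q^j)^{-2}$ by $q^{j|d_j|}/(1-q^{2j})$. This gives \eqref{eq:gf3}.

Finally, the $q$-binomial theorem yields
\[
\frac{(q^{\ell+m+1})_\ell}{(q)_\ell}=\sum_{j+l=\ell}\frac{(-1)^jq^{\frac{j(3j+1)}2+jm+jl}}{(q)_j(q)_l}.
\]
Insert this in \eqref{eq:gf1} and use $\sum_lq^{(2k+j)l}/(q)_l=1/(q^{2k+j})_\infty=(q)_{2k-1}(q^{2k})_j/(q)_\infty$ to get \eqref{eq:gf2}.
\end{proof}

\subsection{The Pearcey integral}

\begin{lemma}\label{lem:P}
Let $a_2,a_3,a_4\ge0$, not all zero. Then $\calP(a_2,a_3,a_4)$ is positive and
\[
\calP(a_2,a_3,a_4)\gg\big(a_2^{1/2}+a_3^{1/3}+a_4^{1/4}\big)^{-1}.
\]
If $a_2>0$, then $\calP(a_2,a_3,a_4)=a_2^{-1/2}\big(1+O(a_3a_2^{-3/2}+a_4a_2^{-2})\big)$.
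\end{lemma}

\begin{proof}
On the two rays, $\Re z^j\le-\frac12|z|^j$ for $j=2,3,4$. The last assertion follows from $\calP(a_2,0,0)=a_2^{-1/2}$ and the inequality $|e^w-1|\le|w|$ for $\Re w\le0$. Also $\calP$ is continuous, and $\calP(t^2a_2,t^3a_3,t^4a_4)=t^{-1}\calP(a_2,a_3,a_4)$ for $t>0$. By compactness it remains to show that $\calP>0$ when $(a_3,a_4)\ne(0,0)$.

The exponent $F(z)=\frac{a_2}2z^2+a_3z^3+a_4z^4$ is real on the curve $z=X+iY$ given by
\[
Y=\Big(\frac{X(a_2+3a_3X+4a_4X^2)}{a_3+4a_4X}\Big)^{1/2},\qquad X>0 .
\]
If $a_3>0$ the curve starts at $0$. If $a_3=0$ we precede it by the segment from $0$ to $i\sqrt{a_2/(4a_4)}$, on which $F$ is real and decreasing. The curve has limiting direction $\frac\pi4$ if $a_4>0$ and $\frac\pi3$ if $a_4=0$. So $F\to-\infty$ along it, and the upper ray may be deformed onto it. As $F'$ has no zero with $\Re z>0$, the function $F$ decreases along the whole path. By symmetry and integration by parts,
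\[
\calP=\sqrt{\frac2\pi}\int e^F\,dY=\sqrt{\frac2\pi}\int Y\,d(-e^F)>0.\qedhere
\]
\end{proof}

\subsection{The saddle point}

Let $L(w):=\log(1+e^{-w})$. Then $\log(2\cosh\frac w2)=\frac w2+L(w)$ and $L''=\sigma$. Since $\cosh v+\cosh x=2\cosh\frac{v+x}2\cosh\frac{v-x}2$, we can rewrite \eqref{eq:f} as
\begin{equation}\label{eq:f2}
f(s,v)=\nu s+\frac{\pi^2+u^2}{6s}+2\int_0^kL(ts)\,dt-\int_{-k}^kL(v+ts)\,dt,\qquad u:=(3k+m)s-v.
\end{equation}

\begin{lemma}\label{lem:min}
If $\nu\ge1$, then $f$ attains its minimum on $s>0$, $v\ge0$. Every minimum point satisfies $1\ll\nu s_0^2\le14$.
\end{lemma}

\begin{proof}
We have $L(x)=L(|x|)+\max(-x,0)$, and $L(|x|)$ decreases in $|x|$. Hence, for $v\ge0$,
\[
\int_{v-ks}^{v+ks}L(x)\,dx-2\int_0^{ks}L(x)\,dx\le\frac12\max(ks-v,0)^2\le\frac{u^2}6,
\]
because $u\ge3(ks-v)$. Thus $f\ge\nu s+\frac{\pi^2}{6s}$. Also $f\to\infty$ as $v\to\infty$, locally uniformly in $s$, so the minimum exists. For $u=0$ we have $f\le\nu s+\frac{\pi^2}{3s}$, as $\int_0^\infty L=\frac{\pi^2}{12}$. Therefore $\nu s_0+\frac{\pi^2}{6s_0}\le2\pi\sqrt{\nu/3}$, which gives both bounds.
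\end{proof}

Call $(s_0,v_0)$ \emph{admissible} if $0<s_0\le1$, $0\le\nu s_0^2\le14$, and $v_0$ minimizes $f(s_0,\cdot)$ on $[0,\infty)$. Call it \emph{stationary} if in addition $f_s(s_0,v_0)=0$. The point in Theorem~\ref{thm:main} is stationary when $\nu\ge14$. For an admissible pair, put $\mu:=ms_0$, $u_0:=3\kappa+\mu-v_0$ and
\[
g(v):=\kappa+L(v+\kappa)-L(v-\kappa).
\]
Then $g(0)=0$, $0\le g\le\kappa$ on $[0,\infty)$, and
\begin{equation}\label{eq:g}
s_0f_v(s_0,v)=\frac{v-\mu}3-g(v),\qquad g'(v)=\int_{v-\kappa}^{v+\kappa}\sigma(x)\,dx=\frac{\sinh\kappa}{\cosh\kappa+\cosh v}.
\end{equation}

\begin{lemma}\label{lem:saddle}
Let $(s_0,v_0)$ be admissible.
\begin{enumerate}
\item[(i)] We have $v_0=\mu+3g(v_0)$, $C=\frac13-g'(v_0)\ge0$ and $\cosh v_0\ge\frac12e^\kappa$. Consequently $v_0-\kappa\ge-\log2$, $0\le u_0\le3\log3$ and $A\asymp1$.
\item[(ii)] If $C$ is sufficiently small, then $|\kappa-\log2|+v_0^2\ll C$ and $C\ge\frac4{81}v_0^2(1+O(C))$.
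\item[(iii)] If moreover the pair is stationary, then $\beta=s_0(1+O(C))$, $|k\beta-\log2|\ll C$ and $m\beta\ll C^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $f_v(s_0,0)\le0$, we have $f_v=0$ and $f_{vv}\ge0$ at the minimum, even if $v_0=0$. These are the first two claims. The inequality $C\ge0$ reads $\cosh v_0\ge e^\kappa-2e^{-\kappa}$. This gives the third claim if $e^\kappa\ge2$, and that claim is trivial otherwise. Hence $v_0-\kappa\ge-\log2$, and $u_0=3(L(v_0-\kappa)-L(v_0+\kappa))$ lies in $[0,3\log3]$. As $\int_\R x^2\sigma=\frac{\pi^2}3$, we get $\int_{-\infty}^{-\log2}x^2\sigma\le A\le\frac{2\pi^2}3$.

(ii) Let $C\le\frac16$, so that $g'(v_0)\ge\frac16$. If $v_0>0$, then $g(v_0)\le\frac{v_0}3$ gives
\begin{equation}\label{eq:Clower}
C\ge\frac{g(v_0)}{v_0}-g'(v_0)=\frac{g'(v_0)}{v_0}\int_0^{v_0}\frac{\cosh v_0-\cosh v}{\cosh\kappa+\cosh v}\,dv .
\end{equation}
The denominator in the integral is at most $3\cosh v_0$, so $C\gg\min(1,v_0^2)$. For small $C$ it follows that $v_0^2\ll C$. Then $\tanh\frac\kappa2=g'(0)=g'(v_0)(1+O(v_0^2))=\frac13+O(C)$, that is, $\kappa=\log2+O(C)$. The integrand in \eqref{eq:Clower} is now $\frac29(v_0^2-v^2)(1+O(C))$, which gives the lower bound for $C$.

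(iii) From $g(v_0)\ge v_0g'(v_0)$ we get $0\le\mu\le3Cv_0\ll C^{3/2}$. By \eqref{eq:f}, the equation $f_s=0$ reads
\[
ns_0^2=\frac{\pi^2+v_0^2-\mu^2}6+\int_0^\kappa\Big(\frac{x\sinh x}{\cosh v_0+\cosh x}-\frac{x\sinh x}{1+\cosh x}\Big)dx=\frac{\pi^2}6+O(C).
\]
Thus $\beta=s_0(1+O(C))$, and the rest follows.
\end{proof}

\section{Transformation Formulae}\label{sec:trans}

We first write $R_{k,m}$ as an integral resembling Mordell's. The power $\sech^{2k}$ can already be seen in its denominator.

\begin{lemma}\label{lem:int}
Let $q=e^{-s}$ with $\Re s>0$, and let $x_0>k\Re s$. Then
\[
R_{k,m}(q)=\frac{q^{-k^2/2}(q)_{2k-1}}{(q)_{k-1}^2(q)_\infty}\cdot\frac1{i\sqrt{6\pi s}}\int_{x_0-i\infty}^{x_0+i\infty}\frac{e^{(v-ms)^2/(6s)}\,dv}{\prod_{j=1}^k\big(2\cosh v+2\cosh((j-\frac12)s)\big)}.
\]
\end{lemma}

\begin{proof}
The product equals $e^{kv}(-q^{\frac12-k}e^{-v})_{2k}$. By the $q$-binomial theorem its reciprocal is
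\[
\sum_{j\ge0}(-1)^jq^{(\frac12-k)j}\frac{(q^{2k})_j}{(q)_j}e^{-(k+j)v},
\]
uniformly on the line of integration. Integrate termwise, using
\[
\frac1{i\sqrt{6\pi s}}\int_{x_0-i\infty}^{x_0+i\infty}e^{(v-ms)^2/(6s)-lv}\,dv=q^{\frac32l^2+ml}
\]
with $l=k+j$. The result is \eqref{eq:gf2}.
\end{proof}

Now fix an admissible pair and introduce the variables $\xi,z$ by
\[
s=s_0(1+\xi),\qquad v=v_0(1+\xi)+z .
\]
Let $\Gamma$ be the upward contour, symmetric about the real axis, whose upper half runs from $0$ along $\arg z=\frac\pi3$ to height $\frac{2\pi}3$ and then continues vertically. On its vertical parts $\Re z=\frac{2\pi}{3\sqrt3}=1.209\ldots$. Let $U$ be the set of points at distance less than $\frac1{10}$ from the closed region to the right of $\Gamma$.

The principal branch of $L$ is holomorphic on $\{\Re w>0\}\cup\{|\Im w|<\pi\}$. Let $|\xi|<\frac1{10}$, $z\in U$, $x\ge-\log2$ and $w=x(1+\xi)+z$. If $x\ge1$, then $\Re w\ge0.8x$. If $x\le1$, then $\Re w>-1$, and either $|\Im w|<2.3$ or $\Re w>0.3$. In all cases
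\begin{equation}\label{eq:Lbound}
L(w)\ll e^{-x/2},\qquad L''(w)\ll e^{-x/2}.
\end{equation}
By Lemma~\ref{lem:saddle}(i), formula \eqref{eq:f2} therefore defines a holomorphic function
\[
\Phi(\xi,z):=s_0\big(f(s,v)-f(s_0,v_0)\big)\qquad(|\xi|<\tfrac1{10},\ z\in U).
\]
Up to an additive constant it equals
\begin{equation}\label{eq:Phi}
\Big(\nu s_0^2+\frac{u_0^2}6\Big)\xi-\frac{u_0z}3+\frac{\pi^2+z^2}{6(1+\xi)}+2\int_0^\kappa L(x(1+\xi))\,dx-\int_{v_0-\kappa}^{v_0+\kappa}L(x(1+\xi)+z)\,dx .
\end{equation}
Hence
\begin{equation}\label{eq:Phibound}
\Phi(\xi,z)\ll1+|z|^2 .
\end{equation}
This bound does not depend on $k$, $m$ or $n$. With Cauchy's estimates it makes all Taylor expansions of $\Phi$ below uniform. At the origin we have
\begin{equation}\label{eq:Hess}
\Phi=\Phi_z=0,\qquad \Phi_\xi=s_0^2f_s(s_0,v_0),\qquad\Phi_{\xi\xi}=A,\qquad\Phi_{\xi z}=-B,\qquad\Phi_{zz}=C .
\end{equation}

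\begin{lemma}\label{lem:approx}
For $|\xi|<\frac1{10}$ and $|z_1|<\frac1{10}$,
\[
R_{k,m}(e^{-s})e^{ns}=\frac{K\alpha(\xi)}i\int_{z_1+\Gamma}e^{\Phi(\xi,z)/s_0}\big(1+O(s_0)\big)\,dz,
\]
where $\alpha(\xi):=\big((1+\xi)\tanh\frac{\kappa(1+\xi)}2\big/\tanh\frac\kappa2\big)^{1/2}$ is holomorphic and equals $1+O(|\xi|)$.
\end{lemma}

\begin{proof}
Take $x_0$ large in Lemma~\ref{lem:int}. For $z\in U$ the product in that lemma is
\[
\exp\Big(kv+\sum_{j=1}^{2k}L\big(v+(j-k-\tfrac12)s\big)\Big).
\]
So there are no poles in $U$, and the Gaussian decay lets us move the contour to $z_1+\Gamma$. The midpoint and trapezoidal rules with step $1$ for a function $F$ have error $O(\int|F''|)$. By \eqref{eq:Lbound}, the last sum is thus $\int_{-k}^kL(v+ts)\,dt+O(s_0)$.

Next put $h(w):=\sinh(w/2)/(w/2)$, so that $1-q^j=q^{j/2}js\,h(js)$. Then
\[
\frac{q^{-k^2/2}(q)_{2k-1}}{(q)_{k-1}^2}=\tanh\Big(\frac{ks}2\Big)\binom{2k}k\prod_{j=1}^{2k}h(js)\prod_{j=1}^kh(js)^{-2}.
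\]
For $|\arg w|\le\frac\pi4$ we have $(\log h)''(w)=w^{-2}-\frac14\sinh^{-2}\frac w2\ll(1+|w|)^{-2}$. The trapezoidal rule gives, uniformly in $J$,
\[
\sum_{j=1}^J\log h(js)=\int_0^J\log h(ts)\,dt+\frac12\log h(Js)+O(s_0).
\]
Since $h(2w)=h(w)\cosh\frac w2$, we obtain
\[
\frac{q^{-k^2/2}(q)_{2k-1}}{(q)_{k-1}^2}=\frac{2b_k}k\sqrt{\frac{ks}2\tanh\frac{ks}2}\,\exp\Big(\frac{k^2s}2+2\int_0^kL(ts)\,dt+O(s_0)\Big).
\]
Multiply these estimates with \eqref{eq:HR}. The exponents add up to \eqref{eq:f2}, because $ns+\frac{(v-ms)^2}{6s}+\frac{k^2s}2-kv=\nu s+\frac{u^2}{6s}$.
\end{proof}

\section{Asymptotic behavior}\label{sec:asym}

\subsection{Bounds near the dominant pole}

We begin by showing that the single contour $\Gamma$ is a path of descent for all values of the parameters.

\begin{lemma}\label{lem:descent}
For every admissible pair and every $z\in\Gamma$,
\[
\Re\Phi(0,z)\le-c\big(C|z|^2+\min(|z|^2,|z|^4)\big).
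\]
\end{lemma}

\begin{proof}
By symmetry we may assume $\Im z>0$. Put $v=v_0+z$.

First let $z=\rho e^{\pi i/3}$ lie on the slanted part. By \eqref{eq:g},
\[
\Phi_{zz}(0,z)=\frac13-g'(v)=C+g'(v_0)Q,\qquad Q:=\frac{\cosh v-\cosh v_0}{\cosh v+\cosh\kappa}.
\]
The numerator of $Q$ is $2\sinh(v_0+\frac z2)\sinh\frac z2$, of modulus at least $2\cosh v_0\sinh^2\frac\rho4$. The denominator is $O(\cosh v_0)$ by Lemma~\ref{lem:saddle}(i). Hence $|Q|\gg\rho^2$.

Since $\Im\cosh v>0$, we have $0<\arg Q<\arg(\cosh v-\cosh v_0)$. For $a>0$ and $0<b<\frac\pi2$ we have $\arg\sinh(a+ib)=\arctan(\tan b/\tanh a)$. This decreases in $a$ and increases along rays from the origin. As $\tanh\frac\pi{3\sqrt3}>\frac12$ and $2\sqrt3<2+\sqrt3=\tan\frac{5\pi}{12}$, it follows that
\[
0<\arg Q<2\arg\sinh\frac z2\le2\arctan(2\sqrt3)<\frac{5\pi}6 .
\]
So the argument of $e^{2\pi i/3}Q$ lies in a fixed compact subinterval of $(\frac\pi2,\frac{3\pi}2)$, and
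\[
\frac{d^2}{d\rho^2}\Re\Phi(0,\rho e^{\pi i/3})\le-\frac C2-c\,g'(v_0)\rho^2 .
\]
Since $C+g'(v_0)=\frac13$ and $\rho$ is bounded, the right side is at most $-c(C+\rho^2)$. Integrating twice proves the claim on the slanted part.

On the vertical part let $Y=\Im z\ge\frac{2\pi}3$. By \eqref{eq:g},
\[
\frac d{dY}\Re\Phi(0,z)=-\frac Y3+\arg(1+e^{-\kappa-v})-\arg(1+e^{\kappa-v}).
\]
Here $|e^{\kappa-v}|\le2e^{-1.209}<0.6$. The two arguments have the same sign, and each has modulus at most $\arcsin0.6<0.65$. As $\frac Y3\ge\frac{2\pi}9>0.69$, the derivative is at most $-cY$. Integrating from the end of the slanted part completes the proof.
\end{proof}

When $C$ is not small, the integral over $z$ is essentially Gaussian.

\begin{proposition}\label{prop:near}
Let $\varepsilon>0$, and let all constants depend on $\varepsilon$. There is $\delta>0$ such that for every admissible pair with $C\ge\varepsilon$ the following holds on $|\xi|\le2\delta$. The equation $\Phi_z(\xi,z)=0$ has a holomorphic solution $z(\xi)$ with $z(0)=0$ and $|z(\xi)|<\frac1{20}$. With $H(\xi):=\Phi(\xi,z(\xi))$ and $C(\xi):=\Phi_{zz}(\xi,z(\xi))$ we have $|C(\xi)-C|\le\frac C4$ and
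\[
R_{k,m}(e^{-s})e^{ns}=K\alpha(\xi)\sqrt{\frac{2\pi s_0}{C(\xi)}}\,e^{H(\xi)/s_0}\big(1+O(s_0)\big).
\]
If the pair is stationary, then $H(\xi)=\frac\Delta{2C}\xi^2+O(|\xi|^3)$.
\end{proposition}

\begin{proof}
Near the origin $\Phi_z=Cz+O(|\xi|+|z|^2)$. Rouch\'e's theorem gives $z(\xi)=O(|\xi|)$ on a disc whose radius depends only on $\varepsilon$, and $C(\xi)=C+O(|\xi|)$. By \eqref{eq:Hess}, $z'(0)=B/C$ and $H''(0)=A-B^2/C$, which proves the last assertion.

The function $\Psi(\xi,z):=\Phi(\xi,z(\xi)+z)-H(\xi)$ has a double zero at $z=0$. So \eqref{eq:Phibound} gives $\Psi\ll|z|^2$ on $\Gamma$. Cauchy's estimate in $\xi$ then gives $\Psi(\xi,z)=\Phi(0,z)+O(|\xi||z|^2)$ there. For small $\delta$, Lemma~\ref{lem:descent} shows that $\Re\Psi\le-c|z|^2$ on $\Gamma$. Also $\Re(C(\xi)z^2)\le-c|z|^2$ on $\Gamma$. Writing $\Psi=\frac12C(\xi)z^2+\psi(\xi)z^3+O(|z|^4)$ with $\psi\ll1$, we get
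\[
e^{\Psi/s_0}=e^{C(\xi)z^2/(2s_0)}\Big(1+\frac{\psi(\xi)z^3}{s_0}\Big)+O\Big(\Big(\frac{|z|^4}{s_0}+\frac{|z|^6}{s_0^2}\Big)e^{-c|z|^2/s_0}\Big).
\]
Insert this in Lemma~\ref{lem:approx} with $z_1=z(\xi)$. All error terms integrate to $O(s_0^{3/2})$. In the main term, move $\Gamma$ to the imaginary axis. The cubic term then integrates to $0$, and the rest gives $i\sqrt{2\pi s_0/C(\xi)}$.
\end{proof}

When $C$ is small we treat both variables together. Put $\chi:=\frac29\log2$, so that $\gamma=\frac1{162}-\frac{3\chi^2}{2\pi^2}$, and define
\begin{align*}
\Phi^*(\xi,z)&:=\frac A2\Big(\xi-\frac{Bz+\chi z^2}A\Big)^2+\frac\Delta{2A}z^2+\gamma\big(4z^3\tanh v_0+z^4\big),\\
W&:=|\xi|^2+C|z|^2+|z|^4 .
\end{align*}

\begin{proposition}\label{prop:crit}
There is an absolute $\varepsilon_0>0$ such that for every stationary pair with $C\le\varepsilon_0$:
\begin{enumerate}
\item[(i)] $cC\le\Delta\ll C$;
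\item[(ii)] $\Phi=\Phi^*+O(W^{3/2})$ for $|\xi|,|z|\le\frac1{20}$;
\item[(iii)] $\Re\Phi^*\le-cW$ for all $\xi\in i\R$ and all $z$ with $\arg z=\pm\frac\pi3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\phi_{lj}$ be the coefficient of $\xi^lz^j$ in $\Phi$. For $j\ge1$ and $l+j\ge2$, \eqref{eq:Phi} gives
\[
\phi_{lj}=\frac{(-1)^l}6\mathbf 1_{j=2}-\frac1{l!\,j!}\int_{v_0-\kappa}^{v_0+\kappa}x^l\sigma^{(l+j-2)}(x)\,dx .
\]
This is a smooth function of $(\kappa,v_0)$, even in $v_0$ for even $j$ and odd in $v_0$ for odd $j$. Likewise $A$ is even in $v_0$. We have $\sigma(\log2)=\frac29$, $\sigma'(\log2)=-\frac2{27}$ and $\int_{-\log2}^{\log2}\sigma=\frac13$. With Lemma~\ref{lem:saddle}(ii) this yields
\begin{equation}\label{eq:coeff}
\begin{gathered}
A=\frac{\pi^2}3+O(C),\qquad B=(2\chi+O(C))v_0,\qquad\phi_{12}=-\chi+O(C),\\
\phi_{03}=\Big(\frac2{81}+O(C)\Big)v_0,\qquad\phi_{04}=\frac1{162}+O(C),\qquad\phi_{21},\phi_{13},\phi_{05}\ll v_0 .
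\end{gathered}
\end{equation}

(i) By \eqref{eq:coeff} and Lemma~\ref{lem:saddle}(ii), $B^2\le(81\chi^2+O(C))C$. Now use $81\chi^2=4\log^22<\frac{\pi^2}3$.

(ii) Note that $|\xi|$, $|z|^2$ and $v_0|z|$ are $O(W^{1/2})$, and that $C|z|^2\le W$. By \eqref{eq:Hess}, $\Phi$ and $\Phi^*$ agree up to degree $2$. The remaining terms of $\Phi^*$ are
\[
-\chi\xi z^2+\Big(\frac{B\chi}A+4\gamma\tanh v_0\Big)z^3+\Big(\frac{\chi^2}{2A}+\gamma\Big)z^4 .
\]
By the choice of $\gamma$, the two brackets are $(\frac2{81}+O(C))v_0$ and $\frac1{162}+O(C)$. So these terms differ from the corresponding terms of $\Phi$ by $O\big(C|z|^2(|\xi|+v_0|z|+|z|^2)\big)=O(W^{3/2})$. The terms of $\Phi$ in $\xi^2z$, $\xi z^3$ and $z^5$ are $O(v_0|z|W)=O(W^{3/2})$. Every other monomial is divisible by one of $\xi^3$, $\xi^2z^2$, $\xi z^4$, $z^6$, so by \eqref{eq:Phibound} these contribute $O(W^{3/2})$ in total.

(iii) Put $V:=2v_0z+z^2$ and $C':=\max(C-\frac4{81}v_0^2,0)$. By Lemma~\ref{lem:saddle}(ii), $C=C'+\frac4{81}v_0^2+O(C^2)$. Comparing coefficients, we find for all $\xi$ and $z$ that
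\[
\Phi^*=\frac{\pi^2}6\xi^2-\chi\xi V+\frac{V^2}{162}+\frac{C'}2z^2+O(CW).
\]
Let $\xi=iy$, $z=\rho e^{\pm\pi i/3}$ and $T:=2v_0\rho+\rho^2$. Then $|\Im V|=\frac{\sqrt3}2T$ and
\[
\Re V^2=-2v_0^2\rho^2-4v_0\rho^3-\tfrac12\rho^4\le-\tfrac12T^2 .
\]
Therefore
\[
\Re\Phi^*\le-\frac{\pi^2}6y^2+\frac{\sqrt3}2\chi|y|T-\frac{T^2}{324}-\frac{C'}4\rho^2+O(CW).
\]
The quadratic form in $(|y|,T)$ is negative definite. Indeed the condition for this is $\frac34\chi^2<\frac{\pi^2}{486}$, which says $18\log^22=8.64\ldots<\pi^2$. Finally $T^2\ge4v_0^2\rho^2+\rho^4$ and $C\le C'+v_0^2$, so $y^2+T^2+C'\rho^2\ge W$. The term $O(CW)$ is absorbed if $\varepsilon_0$ is small.
\end{proof}

\subsection{Estimates far from the dominant pole}

Here we use the positivity in \eqref{eq:gf1}. We compare with $R_{k,m}(|q|)$ itself, so the bound stays useful when partitions with $r_k=m$ are very rare.

\begin{proposition}\label{prop:far}
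There is an absolute $c_1>0$ such that for all $k\ge1$, $m\ge0$, all sufficiently small $t>0$ and all $|\theta|\le\pi$,
\[
|R_{k,m}(e^{-t-i\theta})|\ll R_{k,m}(e^{-t})\,e^{-c_1\omega},\qquad\omega:=\frac1t\min\Big(1,\frac{\theta^2}{t^2}\Big).
\]
\end{proposition}

\begin{proof}
Let $q=e^{-t-i\theta}$, $r=|q|$ and
\[
e_j:=\log\frac{|1-q^j|}{1-r^j}=\sum_{l\ge1}\frac{r^{jl}}l(1-\cos jl\theta)\ge0 .
\]
For $J\ge1$ we have $\sum_{j\le J}(1-\cos j\theta)\gg J\min(1,J^2\theta^2)$. Indeed, if $J|\theta|\le2\pi$, apply $1-\cos x\ge2x^2/\pi^2$ to the terms $j\le\max(1,J/2)$. Otherwise $|\sum_{j\le J}\cos j\theta|\le\pi/|\theta|\le J/2$. Keeping only $l=1$ in $e_j$, we get for fixed $0<\eta\le1$ and $t\le\eta$
\begin{equation}\label{eq:ej}
\sum_{j\le\eta/t}e_j\ge c(\eta)\,\omega,\qquad c(\eta)>0 .
\end{equation}
For $jt\ge1$ we have $e_j\ll(jt)^2e^{-jt}\,t\omega$. So we can fix $T\ge1$ such that $\sum_{j>T/t}e_j\le\frac12c(1)\omega$. It follows that
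\begin{equation}\label{eq:Glarge}
|G_\ell(q)|\le G_\ell(r)e^{-c(1)\omega/2}\qquad(\ell\ge T/t).
\end{equation}

The function $\Lambda(x):=-\int_0^x\log(1-e^{-y})\,dy$ increases strictly to $\frac{\pi^2}6$. Fix $T'$ large, and then $\eta$ small, so that
\[
\Lambda':=2\Lambda(T')-\frac{\pi^2}6-4\eta T'>\Lambda(T).
\]
If $kt\ge2\eta$, then $k-1\ge\eta/t$. In this case apply \eqref{eq:ej} to the factor $(q)_{k-1}^{-2}$ in \eqref{eq:gf1}, and use $|G_\ell(q)|\le G_\ell(r)$.

Suppose instead that $kt\le2\eta$. For $\ell'=\lceil T'/t\rceil$ and $t\to0$ we have, uniformly in $k$ and $m$,
\[
G_{\ell'}(r)\ge e^{-4\eta\ell'}\frac{(r;r)_\infty}{(r;r)_{\ell'}^2}=e^{(\Lambda'+o(1))/t},
\]
where $(r;r)_j=\prod_{l=1}^j(1-r^l)$. For $\ell<T/t$ we have $|G_\ell(q)|\le1/(r;r)_\ell\le e^{\Lambda(T)/t}$. Hence these terms add up to $O(e^{-c/t}G_{\ell'}(r))$. Together with \eqref{eq:Glarge} and $|(q)_{k-1}|\ge(r;r)_{k-1}$, this proves the claim.
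\end{proof}

\section{The Circle Method}\label{sec:circle}

\subsection{The whole range}

Let $(s_0,v_0)$ be stationary with $s_0$ small, and let $s=s_0(1+iy)$. For a small fixed $\delta>0$, Cauchy's formula gives $N^{(k)}(m,n)=M+E$, where
\[
M:=\frac{s_0}{2\pi}\int_{|y|\le\delta}R_{k,m}(e^{-s})e^{ns}\,dy,\qquad
E:=\frac{s_0}{2\pi}\int_{\delta<|y|\le\pi/s_0}R_{k,m}(e^{-s})e^{ns}\,dy .
\]
Lemmas~\ref{lem:approx} and \ref{lem:descent} give $R_{k,m}(e^{-s_0})e^{ns_0}\ll K$. So Proposition~\ref{prop:far} shows that
\begin{equation}\label{eq:E}
E\ll Ke^{-c_1\delta^2/s_0}.
\end{equation}

\begin{proposition}\label{prop:M1}
Let $\varepsilon>0$. For stationary pairs with $C\ge\varepsilon$ and $s_0$ small in terms of $\varepsilon$, we have $\Delta\ge c_1C$ and
\[
N^{(k)}(m,n)=Ks_0^2\Delta^{-1/2}\big(1+O_\varepsilon(s_0)\big).
\]
\end{proposition}

\begin{proof}
Take $y=s_0^{1/3}$. Proposition~\ref{prop:near}, at $\xi=iy$ and at $\xi=0$, gives
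\[
\frac{|R_{k,m}(e^{-s})|}{R_{k,m}(e^{-s_0})}\asymp_\varepsilon\exp\Big(-\frac\Delta{2C}s_0^{-1/3}\Big).
\]
By Proposition~\ref{prop:far} the left side is $O(\exp(-c_1s_0^{-1/3}))$. Hence $\Delta\ge c_1C$ for small $s_0$.

After decreasing $\delta$ in terms of $\varepsilon$, we thus have $\Re H(iy)\le-\frac{c_1}4y^2$ for $|y|\le\delta$. By Proposition~\ref{prop:near} and Taylor's formula, the integrand of $M$ is $K\sqrt{2\pi s_0/C}$ times
\[
e^{-\frac{\Delta y^2}{2Cs_0}}\Big(1+h_1y+h_3\frac{y^3}{s_0}\Big)+O_\varepsilon\Big(\Big(s_0+y^2+\frac{y^4}{s_0}+\frac{y^6}{s_0^2}\Big)e^{-\frac{c_1y^2}{4s_0}}\Big),
\]
with $h_1,h_3$ independent of $y$. The odd terms integrate to zero. So
\[
M=\frac{s_0}{2\pi}K\sqrt{\frac{2\pi s_0}C}\sqrt{\frac{2\pi Cs_0}\Delta}\big(1+O_\varepsilon(s_0)\big),
\]
and $E$ is negligible by \eqref{eq:E}.
\end{proof}

Write $(a_2,a_3,a_4)$ for the three arguments of $\calP$ in \eqref{eq:main1}.

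\begin{proposition}\label{prop:M2}
For stationary pairs with $C\le\varepsilon_0$ and $s_0$ small,
\[
N^{(k)}(m,n)=Ks_0^2\,\calP(a_2,a_3,a_4)\big(1+O(s_0^{1/2})\big).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:approx},
\[
M=\frac{Ks_0}{2\pi i}\int_{-\delta}^\delta\int_\Gamma\alpha(iy)e^{\Phi(iy,z)/s_0}\big(1+O(s_0)\big)\,dz\,dy .
\]
By Proposition~\ref{prop:crit} we can fix $\delta_1\le\frac1{20}$ so that $\Re\Phi$ and $\Re\Phi^*$ are both at most $-cW$ for $z\in\Gamma$ and $|y|,|z|\le\delta_1$. By \eqref{eq:Phibound}, $\Phi(iy,z)=\Phi(0,z)+O(|y|(1+|z|^2))$. So by Lemma~\ref{lem:descent} we can then fix $\delta\le\delta_1$ so that $\Re\Phi(iy,z)\le-c|z|^2$ for $|y|\le\delta$ and $z\in\Gamma$, $|z|\ge\delta_1$. That part of the double integral is $O(e^{-c/s_0})$.

On the remaining part, the integrand differs from $e^{\Phi^*/s_0}$ by
\[
O\Big(\Big(s_0+|y|+\frac{W^{3/2}}{s_0}\Big)e^{-cW/s_0}\Big)=O\big(s_0^{1/2}e^{-cW/(2s_0)}\big).
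\]
This integrates to $O\big(s_0^{3/2}(C+s_0^{1/2})^{-1/2}\big)$. By Proposition~\ref{prop:crit}(iii), we may extend the integral of $e^{\Phi^*/s_0}$ to all $y\in\R$ and to the full rays $\arg z=\pm\frac\pi3$, at a cost of $O(e^{-c/s_0})$. Integrating the completed square over $y$ gives $\sqrt{2\pi s_0/A}$. Rescaling $z$ by $\sqrt{As_0}$ and using \eqref{eq:E}, we obtain
\[
N^{(k)}(m,n)=Ks_0^2\Big(\calP(a_2,a_3,a_4)+O\big(s_0^{1/2}(C+s_0^{1/2})^{-1/2}\big)\Big).
\]
Now $0\le a_2\ll C$, $a_3\ll(Cs_0)^{1/2}$ and $0<a_4\ll s_0$. So Lemma~\ref{lem:P} gives $\calP(a_2,a_3,a_4)\gg(C+s_0^{1/2})^{-1/2}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:min} the pair is stationary and $s_0\asymp\nu^{-1/2}$. If $C\le\varepsilon_0$, then \eqref{eq:main1} is Proposition~\ref{prop:M2}. If $C\ge\varepsilon_0$, it follows from Proposition~\ref{prop:M1}, since then $\Delta\gg1$ and Lemma~\ref{lem:P} gives $\calP(a_2,a_3,a_4)=\Delta^{-1/2}(1+O(s_0^{1/2}))$. Under the hypothesis of \eqref{eq:main2}, Lemma~\ref{lem:saddle}(iii) shows that $C\gg_\varepsilon1$, so Proposition~\ref{prop:M1} applies.
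\end{proof}

If $C\le\varepsilon_0$ and $n^{-1/4}|k-\beta^{-1}\log2|+n^{-1/8}m\to\infty$, then $Cs_0^{-1/2}\to\infty$ by Lemma~\ref{lem:saddle}(iii). Lemma~\ref{lem:P} and Proposition~\ref{prop:crit}(i) then give $\calP(a_2,a_3,a_4)\sim\Delta^{-1/2}$, as claimed in the introduction.

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $F(s):=\min_{v\ge0}f(s,v)$. As in Lemma~\ref{lem:saddle}(i), the minimizing $v$ satisfies $0\le v-ms\le3ks$. Since $|L'|\le1$ on $\R$, \eqref{eq:f2} gives
\[
F(s)=\nu s+\frac{\pi^2}{6s}+2k\log2-2kL(ms)+O(k^2s).
\]
Write $s_0=\beta_\nu(1+\eta)$, where $1+\eta\asymp1$ by Lemma~\ref{lem:min}. As $xL'(x)$ is bounded for $x\ge0$,
\[
0\ge F(s_0)-F(\beta_\nu)=\frac{\pi^2\eta^2}{6s_0}+O(k|\eta|+k^2\beta_\nu).
\]
Hence $\eta\ll k\beta_\nu$ and
\[
f(s_0,v_0)=\frac{\pi^2}{3\beta_\nu}+2k\log2-2kL(m\beta_\nu)+O(k^2\beta_\nu).
\]
Also $\Delta=\frac{\pi^2}9+O(\kappa)$ and $K=\frac{b_ks_0}{2\pi\sqrt3}e^{f(s_0,v_0)}(1+O(\kappa^2))$. Since $k\beta\to0$, we may apply \eqref{eq:main2}. Comparing with \eqref{eq:HR} for $p(\nu)$ gives the result.
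\end{proof}

\subsection{The range of Dyson's formula}

We now integrate over the circle $|q|=e^{-\beta}$, and treat one rank and $k$ ranks together. Either let $\mathcal N=N(\bfm,n)$ with $m_k=m$, and let $D$ and $S$ be as in \eqref{eq:gf3} and Theorem~\ref{thm:sech}. Or let $\mathcal N=N^{(k)}(m,n)$, $D=1$ and $S=0$. Put
\[
\kappa=k\beta,\qquad\tau:=\tanh\frac{\beta m}2,\qquad Z:=\frac32k^2\beta\tau^2,\qquad X:=\frac{\sqrt3}\pi\beta^{\frac32}(km\tau+S).
\]

\begin{proposition}\label{prop:dyson}
If $\kappa_0$ is sufficiently small and $\kappa\le\kappa_0$, then
\[
\frac{\mathcal N}{b_k\beta\sech^{2k}(\frac{\beta m}2)D(\beta)p(n)}=e^{-Z-X^2/2}+O\big(\kappa+\beta^{\frac12}\min(1,|X|)\big).
\]
\end{proposition}

\begin{proof}
If $\nu<0$, then $\mathcal N=0$, $km\gg\beta^{-2}$ and $\tau\gg1$, while $S\ge-\kappa\beta^{-2}$. So $X\gg\beta^{-1/2}$ and the claim is trivial. Let $\nu\ge0$ and choose an admissible pair with $s_0=\beta$. Then $C\ge\frac13-\tanh\frac\kappa2\ge\frac14$, so Proposition~\ref{prop:near} applies with absolute constants.

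We evaluate $f$ at $s=\beta(1+\xi)$ and $v=v_0(1+\xi)+z(\xi)$, for $|\xi|\le\delta$. We have $|v-ms|\le4\kappa+\frac1{20}\le\frac12$. Within distance $\frac12$ of $ms$, the function $\tanh(\cdot/2)$ and its derivative are bounded. By the addition formula for $\cosh$ and analytic continuation, \eqref{eq:f} becomes
\[
f(s,v)=ns+\frac{\pi^2+(v-ms)^2}{6s}-2k\log\cosh\frac v2-\int_0^k\log\Big(1-\tanh^2\frac v2\tanh^2\frac{ts}2\Big)dt .
\]
The equation $f_v=0$ gives $v-ms=3ks\tanh\frac v2\,(1+O(\kappa^2))$. With $\tau_s:=\tanh\frac{ms}2$, we deduce that $\tanh\frac v2=\tau_s(1+O(\kappa))$ and $v-ms=3ks\tau_s(1+O(\kappa))$. Therefore
\[
\frac{(v-ms)^2}{6s}=\frac32k^2s\tau_s^2(1+O(\kappa)),\qquad
2k\log\frac{\cosh(v/2)}{\cosh(ms/2)}=3k^2s\tau_s^2(1+O(\kappa)),
\]
and the last integral in $f$ is $O(k\kappa^2|\tau_s|^2)$. Since $\tau_s=\tau(1+O(|\xi|))$,
\[
f(s,v)=ns+\frac{\pi^2}{6s}-2k\log\cosh\frac{ms}2-Z\big(1+O(\kappa+|\xi|)\big).
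\]
If $\delta$ and $\kappa_0$ are small, the exponential of the last term is $e^{-Z}+O\big((\kappa+|\xi|)Ze^{-Z/2}\big)$. Here $Ze^{-Z/2}\ll\min(1,Z^{1/2})$ and $Z^{1/2}\ll\kappa\beta^{-1/2}$. Moreover $\alpha(\xi)=(1+\xi)(1+O(\kappa^2))$, and $C(\xi)=\frac1{3(1+\xi)}+O(\kappa)$ by \eqref{eq:Phi}. So Proposition~\ref{prop:near} gives
\begin{equation}\label{eq:Rsmall}
R_{k,m}(e^{-s})=\frac{b_ks^{3/2}}{\sqrt{2\pi}}e^{\frac{\pi^2}{6s}}\sech^{2k}\Big(\frac{ms}2\Big)\Big(e^{-Z}+O\big(\kappa+\kappa\beta^{-\frac12}|\xi|\big)\Big).
\end{equation}

The second $\xi$-derivatives of $\log\cosh(x(1+\xi))$ and $\log\tanh(x(1+\xi))$ are bounded uniformly in $x>0$. Hence
\[
\frac{\sech^{2k}(ms/2)D(s)}{\sech^{2k}(m\beta/2)D(\beta)}=\exp\big(-\beta(km\tau+S)\xi+O(k|\xi|^2)\big).
\]
Also $ns+\frac{\pi^2}{6s}=\frac{\pi^2}{3\beta}+\frac{\pi^2}{6\beta}\cdot\frac{\xi^2}{1+\xi}$. Insert all this in Cauchy's formula, with $\xi=iy$ and $y=t\sqrt{3\beta}/\pi$, and use \eqref{eq:HR}. For small $\delta$ and $\kappa_0$, the arc $|y|\le\delta$ contributes to the quotient in the statement
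\[
\frac1{\sqrt{2\pi}}\int_{|t|\le\pi\delta/\sqrt{3\beta}}\Big(e^{-Z-\frac{t^2}2-iXt}\big(1+\beta^{\frac12}(h_1t+h_3t^3)\big)+O\big(\kappa e^{-\frac{t^2}4}\big)\Big)dt,
\]
where $h_1$ and $h_3$ are absolute constants. Extending the integral to $\R$ costs $O(e^{-c/\beta})$. The leading term gives $e^{-Z-X^2/2}$. The odd terms pair only with $\sin Xt$, so they give $O(\beta^{1/2}\min(1,|X|))$.

On the rest of the circle $|\tanh\frac{js}2|\le\coth\frac{j\beta}2$, so
\[
\frac{|D(s)|}{D(\beta)}\le\exp\Big(\frac2\beta\int_0^\kappa\log\coth\frac x2\,dx\Big)\le\exp\Big(\frac{c_1\delta^2}{2\beta}\Big)
\]
if $\kappa_0$ is small in terms of $\delta$. By Proposition~\ref{prop:far} and \eqref{eq:Rsmall} at $\xi=0$, this part contributes $O(\beta^{-3/2}e^{-c_1\delta^2/(2\beta)})=O(\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sech}]
By conjugation we may assume $m\ge0$, or $m_k\ge0$. We have $Z\ll k^2m^2\beta^3$, $X^2\ll(k^2m^2+S^2)\beta^3$ and $\beta^{1/2}|X|\le\beta+X^2$. So Proposition~\ref{prop:dyson} gives (i) and the first formula of (iii).

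To sum that formula over $\bfm$, use $m_k,d_1,\dots,d_{k-1}$ as coordinates. Each factor $\tanh(\frac{j\beta}2)e^{-j\beta|d_j|}$ is a probability distribution on $\Z$. Under it, $j|d_j|$ has mean $j/\sinh j\beta$ and second moment $j^2/(2\sinh^2\frac{j\beta}2)\le2\beta^{-2}$. Hence the mean of $S^2\beta^3$ is at most $2k\beta$. Further, $b_k\ll\sqrt k$ and $\sech^{2k}x\ll e^{-c\sqrt k|x|}$, so
\[
\sum_{m\in\Z}b_k\beta\sech^{2k}\Big(\frac{\beta m}2\Big)\big(1+k\beta^2m^2\big)\ll1 .
\]
The total error is therefore $O(k\beta)$, which completes (iii).

For (ii), take $S=0$. Then
\[
Z+\frac{X^2}2=\frac32k^2\beta\tanh^2\Big(\frac{\beta m}2\Big)\Big(1+\frac{\beta^2m^2}{\pi^2}\Big)\asymp k^2m^2\beta^3 .
\]
If $k\beta\to0$, the error in Proposition~\ref{prop:dyson} tends to $0$. So the quotient tends to $1$ if and only if $k^2m^2\beta^3\to0$.

Finally let $m=0$ and $k\beta\to x\in(0,\log2)$. By \eqref{eq:g}, $g'\le\tanh\frac{k\beta}2<\frac13$ for large $n$, so the pair $(\beta,0)$ is stationary. It has $f=\frac{\pi^2}{3\beta}$, $A=\frac{\pi^2}3$, $B=0$ and $C=\frac13-\tanh\frac{k\beta}2$. Proposition~\ref{prop:M1} and \eqref{eq:HR} give
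\[
\frac{N^{(k)}(0,n)}{b_k\beta\,p(n)}\longrightarrow\sqrt{\frac{e^x-1}{x(2-e^x)}}>1 .\qedhere
\]
\end{proof}

\end{document}
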